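\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\id}{id}
\newcommand{\cp}{\mathbin{\triangleleft}}
\newcommand{\un}[1]{\lvert #1\rvert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
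\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ub}{\underline{b}}
\newcommand{\op}{\mathrm{op}}

\title{Colimits and restriction of scalars in operad theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Drummond-Cole and Hackney characterized the operad maps whose restriction functor has a right adjoint.
We determine, for every diagram shape, when restriction preserves colimits of that shape.
The criterion applies to enriched $\infty$-operads and to all operadic bimodules, and it contains their theorem as a special case.
For graded algebras it holds over every bicomplete closed ground category.
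For ungraded algebras it holds for all operads exactly when coproducts in the ground category are conservative.
\end{abstract}
\maketitle

\section{Introduction}
Restriction along a map of operads $\phi:\cP\to\cQ$ preserves sifted colimits of algebras, and typically few others.
Drummond-Cole and Hackney~\cite{DCH} found the condition under which the restriction functor $\phi^*$ has a right adjoint.
For monochrome operads, it says that the \emph{extension morphism}
\[
e_\phi:\cP\cp_{\cP(1)}\cQ(1)\longrightarrow\cQ
\]
is invertible, where $\cp$ is the composition product.
They work in an ordinary category, and their proof of necessity assumes that \emph{coproducts are conservative}: if $u\amalg v$ is invertible, then so are $u$ and $v$.

Here we answer the finer question of which colimits $\phi^*$ preserves, for strict and for homotopy-coherent operads, and we settle the role of the hypothesis on coproducts.
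We begin with the simplest version of the answer.
Let the ground category be sets, abelian groups, or the $\infty$-category of spaces or of spectra, and write $S\cdot X$ for the copower of an object $X$ by a space $S$.

\begin{definition}\label{def:negligible}
Let $S$ be a space. A map $u:X\to Y$ in a cocomplete $\infty$-category is an \emph{$S$-epimorphism} if the square
\[
\begin{tikzcd}
S\cdot X\rar\dar[swap]{S\cdot u}&X\dar{u}\\
S\cdot Y\rar&Y
\end{tikzcd}
\]
is a pushout.
For objects $k,l$ of a small $\infty$-category $K$, the \emph{cospan space}
\[
\Co(k,l)=\colim_{j\in K}\,\Map(k,j)\times\Map(l,j)
\]
is the classifying space of the category of cospans $k\to j\leftarrow l$.
We call $u$ \emph{$K$-negligible} if it is a $\Co(k,l)$-epimorphism for all $k,l\in K$.
\end{definition}

\begin{theorem}\label{thm:intro shapes}
Let $\phi$ be a map of monochrome operads which is invertible in arity zero, and let $K$ be a small $\infty$-category.
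Then $\phi^*$ preserves $K$-indexed colimits if and only if $e_\phi$ is $K$-negligible.
\end{theorem}

A $\varnothing$-epimorphism is an invertible map and an $S^0$-epimorphism is an epimorphism.
So, for such $\phi$, restriction preserves coproducts exactly when $e_\phi$ is invertible, and it preserves coequalizers exactly when $e_\phi$ is an epimorphism.
In sets, the last condition says that every operation of $\cQ$ factors as unary operations followed by an operation of $\cP$.
This is the existence half of the unique factorization axiom of~\cite{DCH}.
It explains, for instance, why the inclusion of commutative monoids into monoids preserves coequalizers but not coproducts.

Our second result concerns the ground category. We state it here only for right adjoints.

\begin{theorem}\label{thm:intro ground}
Let $\cE$ be any bicomplete closed symmetric monoidal category or $\infty$-category, and consider maps $\phi$ of monochrome operads in $\cE$.
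\begin{enumerate}
\item Restriction of $\NN$-graded algebras along $\phi$ has a right adjoint if and only if $e_\phi$ is invertible.
\item The same statement for ungraded algebras holds for all $\phi$ if and only if coproducts are conservative in $\cE$.
\item If $\cE$ is not a poset, the ungraded statement holds for every $\phi$ that comes from a map of operads in sets or spaces.
\end{enumerate}
\end{theorem}

The general statements allow colors, arbitrary operations of arity zero, and any bimodule in place of a map.
We give no criterion for ungraded algebras in the cases that (2) and (3) leave out.
Remark~\ref{rem:no criterion} shows that no condition stable under change of ground category can cover all of them.

Section~\ref{sec:operads} sets up operads, bimodules and the skeleta of a left module.
Section~\ref{sec:main} states the theorems, and Section~\ref{sec:examples} applies them.
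We find, for example, that the class of shapes preserved by a restriction functor between algebras in sets is one of exactly seven.
Sufficiency is proved in Section~\ref{sec:sufficient}.
It is used in the inductive proof of necessity in Section~\ref{sec:necessary}.

The closest earlier work is~\cite{DCH}.
The extension morphism, the formula for the right adjoint, and the idea of isolating a multilinear summand of a comparison map all come from there.
That paper followed an example of Templeton~\cite{Templeton} and a sufficient condition of Ward~\cite[Proposition 7.9]{Ward}.
In the homotopy-coherent setting, Chu and Haugseng~\cite{CH} give a sufficient condition for right Kan extension to preserve Segal objects, and Blans and Linskens~\cite{BL} give formulas for colimits of algebras over an $\infty$-operad.
Right adjoints to restriction between algebraic theories were studied by Wraith~\cite[\S9]{Wraith}.
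Over commutative rings they lead to plethories~\cite{BW} and their derived versions~\cite{AHKN}.
We know of no earlier criterion for a general shape $K$, even for operads in sets.

\subsection*{Conventions}
From now on ``category'' means $\infty$-category, in the sense of~\cite{HTT,HA}, and we say \emph{ordinary} for $1$-categories.
A \emph{cosmos} is a locally small, bicomplete, closed symmetric monoidal category.
This includes the ground categories of~\cite{DCH} and all presentably symmetric monoidal $\infty$-categories.
We fix a cosmos $(\cE,\otimes,\one)$, with internal hom $[-,-]$, initial object $\varnothing$ and terminal object $\top$.
The category of spaces is $\cS$.
The letter $K$ always denotes a small category, $\lVert K\rVert$ is its classifying space, and $K^{\triangleright}$ is $K$ with a new terminal object $\infty$.
Finally, $\NN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$.

\section{Operads and collections}\label{sec:operads}
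We define operads as algebras for the composition product.
For ordinary $\cE$ this gives the notions of~\cite[\S2]{DCH}.
For presentable $\cE$ it is the approach of Brantner~\cite{Brantner}, developed with colors by Zetto~\cite{Zetto}.
Comparisons with other models are proved in~\cite{Zetto,Arakawa}.

\subsection{Collections}
A \emph{coefficient category} is a cocomplete symmetric monoidal category $\cC$, with tensor product cocontinuous in each variable, together with a cocontinuous symmetric monoidal functor $\cE\to\cC$.
We suppress this functor from the notation.
Morphisms of coefficient categories are cocontinuous symmetric monoidal functors under $\cE$.
Examples are $\cE$ itself and the cosmos $\cE^{\NN}$ of graded objects with Day convolution.

For a set $\sB$ of colors, let $\mathsf{S}_{\sB}$ be the groupoid of finite lists $\ub=(b_1,\dots,b_n)$ in $\sB$ and permutations.
With Day convolution, $\cE[\sB]=\Fun(\mathsf{S}_{\sB}^{\op},\cE)$ is the free coefficient category on $\sB$.
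That is, the category of morphisms $\cE[\sB]\to\cC$ is $\cC^{\sB}$; see~\cite[\S4.8.1]{HA}.

A \emph{$(\sB,\sA)$-collection} is an object $Z$ of $\cE[\sB]^{\sA}$.
It has \emph{components} $Z(\ub;a)$, whose \emph{arity} is the length of $\ub$.
We write $Z_{\le n}$ for the result of replacing the components of arity greater than $n$ by $\varnothing$.
For $X\in\cC^{\sB}$, the \emph{composition product} $Z\cp X\in\cC^{\sA}$ is the image of $Z$ under the morphism classified by $X$:
\begin{equation}\label{eq:schur}
(Z\cp X)_a\simeq\colim_{\ub\in\mathsf{S}_{\sB}}Z(\ub;a)\otimes X_{b_1}\otimes\dots\otimes X_{b_n}.
\end{equation}
This product is composition of morphisms in the $(\infty,2)$-category of coefficient categories.
It is therefore coherently associative and unital, and it commutes with morphisms $\cC\to\cC'$.
It preserves all colimits in $Z$ and sifted colimits in $X$.

\subsection{Modules and algebras}
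An \emph{operad} with colors $\sA$ is an associative algebra $\cP$ in $(\sA,\sA)$-collections.
We write $\Alg_{\cP}(\cC)$ for the category of algebras over the monad $\cP\cp-$ on $\cC^{\sA}$, and $F\dashv U$ for the free and forgetful functors of any operad.
The category $\Alg_{\cP}(\cC)$ is cocomplete, and $U$ is conservative and preserves sifted colimits.
Every algebra is, naturally, the geometric realization of its bar resolution:
\begin{equation}\label{eq:bar}
\cA\simeq\colim_{r\in\Delta^{\op}}F(\cP^{\cp r}\cp U\cA).
\end{equation}

A \emph{left $\cP$-module} with input colors $\sB$ is an object $M$ of $\Alg_{\cP}(\cE[\sB])$.
It defines a functor $M\cp-:\cC^{\sB}\to\Alg_{\cP}(\cC)$.
Its arity zero part $M_0=M\cp\varnothing$ is a $\cP$-algebra in $\cE$, and $\cP_0$ is the initial one.

Let $\cQ$ be an operad with colors $\sB$.
Since $\cp$ preserves geometric realizations in both variables, the bar construction gives an associative and unital relative composition product of bimodules; see~\cite[\S4.4]{HA}, and~\cite{Blom} for the version with several objects.
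In particular, a $\cP$-$\cQ$ bimodule $M$ defines a functor
\[
M\cp_{\cQ}-:\Alg_{\cQ}(\cC)\longrightarrow\Alg_{\cP}(\cC).
\]
It preserves sifted colimits, and its composite with $F$ is $M\cp-$.

For a function $f:\sA\to\sB$, let $\bar f$ be the $(\sB,\sA)$-collection with $(\bar f\cp X)_a=X_{f(a)}$.
The endomorphism operad $f^*\cQ$ of the right $\cQ$-module $\bar f\cp\cQ$ has components $\cQ(fa_1,\dots,fa_n;fa)$.
A \emph{map of operads} $\phi:\cP\to\cQ$ over $f$ is a map $\cP\to f^*\cQ$ of operads with colors $\sA$.
It makes $\bar f\cp\cQ$ a $\cP$-$\cQ$ bimodule, and the associated functor is the restriction $\phi^*$.
All our statements about bimodules apply to operad maps in this way.

The next lemma is of a standard kind; compare the adjoint lifting theorems of~\cite{Johnstone}.
We prove it because we do not assume presentability.

\begin{lemma}\label{lem:free}
Let $\cD$ be cocomplete and let $G:\Alg_{\cQ}(\cC)\to\cD$ preserve geometric realizations.
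\begin{enumerate}
\item $G$ preserves $K$-indexed colimits if and only if $GF$ does.
\item $G$ has a right adjoint if and only if $GF$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
Both forward implications hold because $F$ is a left adjoint.
The comparison map $\colim_K G\cB\to G\colim_K\cB$ commutes with geometric realizations in the diagram $\cB$.
By~\eqref{eq:bar}, every diagram is a realization of diagrams of the form $FX$ with $X:K\to\cC^{\sB}$.
For these, the comparison map is that of $GF$. This proves (1).

For (2), fix $d\in\cD$. We must show that the comma category $G/d$ has a terminal object, given that $GF/d$ has one.
The projection $G/d\to\Alg_{\cQ}(\cC)$ is a right fibration, and $GF/d$ is its pullback along $F$.
Hence the induced functor $F':GF/d\to G/d$ satisfies $F'/(\cB,\,G\cB\to d)\simeq F/\cB$.
So $F'$ has a right adjoint $U'$, which lies over $U$.
The two projections are conservative, and they create geometric realizations because $G$ and $GF$ preserve them.
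Thus $U'$ is conservative and preserves geometric realizations, and so it is monadic~\cite[Theorem 4.7.3.5]{HA}.
Monadic functors create limits, so $G/d$ has a terminal object.
\end{proof}

\begin{remark}\label{rem:base change}
A morphism $\cC\to\cC'$ of coefficient categories induces a functor $\Alg_{\cP}(\cC)\to\Alg_{\cP}(\cC')$ which commutes with $F$ and $U$.
It is cocontinuous by Lemma~\ref{lem:free}(1).
In particular, for $X\in\cC^{\sB}$ the functor $M\mapsto M\cp X$ from left $\cP$-modules to $\Alg_{\cP}(\cC)$ is cocontinuous, and it sends $F(Z)$ to $F(Z\cp X)$.
\end{remark}

\subsection{Categories as operads}
A collection is \emph{unary} if it is concentrated in arity one.
The unary collections contain the units and are closed under $\cp$.
Their inclusion has a right adjoint $Z\mapsto\un Z$, which takes the arity one part and is laxly compatible with $\cp$ by~\cite[Corollary 7.3.2.7]{HA}.
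So each operad $\cP$ receives a map from its \emph{underlying category} $\un{\cP}$.
For a $\cP$-$\cQ$ bimodule $M$, the map $\un M\to M$ is a map of $\un{\cP}$-$\un{\cQ}$ bimodules.
It induces a map of $\cP$-$\un{\cQ}$ bimodules
\begin{equation}\label{eq:DCH}
\cP\cp_{\un{\cP}}\un M\longrightarrow M.
\end{equation}
For $M=\bar f\cp\cQ$ this is the extension morphism of~\cite{DCH}.

\subsection{Skeleta}
The $n$-skeleton of a left module is freely generated by its part in arities at most $n$.
Such adjoints to truncation are a familiar tool; see~\cite{KK} for related truncations of operads and modules.

\begin{lemma}\label{lem:skeleta}
For $n\ge0$ there is a cocontinuous endofunctor $\sk_n$ of $\Alg_{\cP}(\cE[\sB])$ and a natural map $\epsilon_n:\sk_nM\to M$ with the following properties.
\begin{enumerate}
\item The map $\epsilon_n$ is invertible in arities at most $n$, and $\sk_n$ inverts every map that is invertible in these arities.
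\item On a free module, $\epsilon_n$ is $F(Z_{\le n})\to F(Z)$, naturally in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cE[\sB]\to\cE[\sB]_{\le n}$ be restriction to lists of length at most $n$.
It has fully faithful left and right adjoints, which extend by $\varnothing$ and by $\top$.
The maps it inverts are stable under tensoring with objects.
It is therefore a morphism of coefficient categories~\cite[Proposition 2.2.1.9]{HA}, and it induces a cocontinuous functor $\tau$ on $\cP$-algebras.

Write $\tilde Z$ for the extension by $\varnothing$ of a truncated collection $Z$.
Then $\Map(FZ,\tau M)\simeq\Map(F\tilde Z,M)$.
So a left adjoint $\lambda$ of $\tau$ is defined on free algebras, and its unit is invertible there.
By~\eqref{eq:bar}, it is defined everywhere and its unit is invertible everywhere.
Put $\sk_n=\lambda\tau$ and let $\epsilon_n$ be the counit.
A triangle identity shows that $\tau\epsilon_n$ is invertible, and the other claims hold by construction.
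\end{proof}

Applying $\sk_n$ to~\eqref{eq:bar} gives, naturally in $M$,
\begin{equation}\label{eq:skeleton}
\sk_nM\simeq\colim_{r\in\Delta^{\op}}F\bigl((\cP^{\cp r}\cp M)_{\le n}\bigr).
\end{equation}

\begin{remark}\label{rem:recognize}
Call $M$ \emph{$n$-skeletal} if $\epsilon_n:\sk_nM\to M$ is invertible.
Such modules are closed under colimits, so $\sk_mM$ is $n$-skeletal for $m\le n$ by~\eqref{eq:skeleton}.
Suppose that $N$ is $n$-skeletal and that $N\to M$ is invertible in arities at most $n$.
Then $N\simeq\sk_nN\simeq\sk_nM$, and this identifies $N\to M$ with $\epsilon_n$.
\end{remark}

\section{Main theorem}\label{sec:main}
A functor that fails to preserve the initial object may still preserve other colimits.
To allow for this we adjust the map~\eqref{eq:DCH} in arity zero.

\begin{definition}
The \emph{extension morphism} of a left $\cP$-module $M$ is $e_M=\epsilon_1:\sk_1M\to M$.
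Following~\cite{DCH}, we call a bimodule $M$ a \emph{categorical extension} if~\eqref{eq:DCH} is invertible.
\end{definition}

\begin{lemma}\label{lem:compare}
If $M_0$ is an initial $\cP$-algebra, then $e_M$ is the map~\eqref{eq:DCH}.
A bimodule $M$ is a categorical extension if and only if $M_0$ is initial and $e_M$ is invertible.
\end{lemma}
\begin{proof}
The source of~\eqref{eq:DCH} is the realization of the free modules on the unary collections $\un{\cP}^{\cp r}\cp\un M$.
So it is $1$-skeletal, and its arity zero part is the initial algebra.
For unary $Z$ we have $\un{\cP\cp Z}\simeq\un{\cP}\cp Z$.
Hence in arity one~\eqref{eq:DCH} is the equivalence $\un{\cP}\cp_{\un{\cP}}\un M\to\un M$.
Both claims now follow from Remark~\ref{rem:recognize}.
\end{proof}

\begin{definition}
A left $\cP$-module or bimodule $M$ is a \emph{$K$-extension} if
\begin{enumerate}
\item[(E0)] the map $\lVert K\rVert\cdot M_0\to M_0$ is invertible, where the copower is formed in $\Alg_{\cP}(\cE)$, and
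\item[(E1)] every component of $e_M$ is a $K$-negligible map in $\cE$.
\end{enumerate}
\end{definition}
Condition (E0) says that $\cP_0\to M_0$ is a $\lVert K\rVert$-epimorphism of $\cP$-algebras.
It is automatic if $M_0$ is initial or if $\lVert K\rVert$ is contractible.

\begin{theorem}\label{thm:sufficient}
Let $M$ be a $\cP$-$\cQ$ bimodule which is a $K$-extension.
Then $M\cp_{\cQ}-$ preserves $K$-indexed colimits of algebras in every coefficient category.
\end{theorem}

Call $M$ \emph{unenriched} if the triple $(\cP,M,\cQ)$ is the image of a triple in $\cS$ under the functor $S\mapsto S\cdot\one$.
This includes operads and bimodules in sets.
The conditions (E0) and (E1) are still to be read in $\cE$.

\begin{theorem}\label{thm:necessary}
A $\cP$-$\cQ$ bimodule $M$ is a $K$-extension in each of the following cases.
\begin{enumerate}
\item[(a)] $M\cp_{\cQ}-$ preserves $K$-indexed colimits of algebras in $\cE^{\NN}$.
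\item[(b)] $M\cp_{\cQ}-$ preserves $K$-indexed colimits of algebras in $\cE$, and coproducts are conservative in $\cE$.
\item[(c)] $M\cp_{\cQ}-$ preserves $K$-indexed colimits of algebras in $\cE$, the bimodule is unenriched, and $\cE$ is not equivalent to a poset.
\end{enumerate}
\end{theorem}

Coproducts are conservative in sets and spaces.
They are also conservative in every pointed category, where $u$ is a retract of $u\amalg v$.
So Theorem~\ref{thm:intro shapes} follows from these two theorems and Lemma~\ref{lem:compare}.
For right adjoints we obtain the following extension of~\cite[Theorems 3.4 and 3.8]{DCH}.

\begin{theorem}\label{thm:adjoint}
For a $\cP$-$\cQ$ bimodule $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is a categorical extension.
\item $M\cp_{\cQ}-$ has a right adjoint on algebras in every coefficient category that is a cosmos.
\item $M\cp_{\cQ}-$ preserves finite coproducts of algebras in $\cE^{\NN}$.
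\end{enumerate}
The right adjoint then lies over the right adjoint of $\un M\cp_{\un{\cQ}}-$.
If coproducts are conservative in $\cE$, or if $M$ is unenriched and $\cE$ is not equivalent to a poset, then one may replace $\cE^{\NN}$ by $\cE$ in \textup{(3)}.
\end{theorem}

Finally, the hypothesis on coproducts cannot be weakened.
Call a monochrome operad \emph{reduced} if $\cP(0)$ is initial and the unit $\one\to\cP(1)$ is invertible.

\begin{theorem}\label{thm:sharp}
For a cosmos $\cE$, the following are equivalent.
\begin{enumerate}
\item Coproducts are conservative in $\cE$.
\item Every bimodule that induces a left adjoint on algebras in $\cE$ is a categorical extension.
\item Every map of reduced monochrome operads that induces an equivalence on algebras in $\cE$ is invertible.
\end{enumerate}
\end{theorem}

For a map $\phi$ of reduced operads we have $e_\phi=\phi$, so Theorems~\ref{thm:adjoint} and~\ref{thm:sharp} give Theorem~\ref{thm:intro ground}.

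\begin{remark}[Other possible criteria]\label{rem:no criterion}
Consider a condition on operad maps, over all cosmoi, which implies that $\phi^*$ has a right adjoint and which is preserved by cocontinuous symmetric monoidal functors.
The second property holds for any condition asking that certain maps, built from $\phi$ by colimits and tensor products, be invertible.
Apply the functor $\cE\to\cE^{\NN}$ and Theorem~\ref{thm:adjoint}: a map satisfying the condition is a categorical extension.
So the criterion of~\cite{DCH} is the weakest condition of this kind.
By Theorem~\ref{thm:sharp}, no condition of this kind is necessary over a cosmos whose coproducts are not conservative.
\end{remark}

\section{Examples}\label{sec:examples}
We arrange the examples by ground category.
Mapping out of the square in Definition~\ref{def:negligible} gives a useful test.
A map $X\to Y$ is an $S$-epimorphism if and only if, for every object $W$ and every fiber $Z$ of $\Map(Y,W)\to\Map(X,W)$, the diagonal $Z\to\Map(S,Z)$ is an equivalence.

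The cospan spaces of the parallel pair are equivalent to sets with one, two and three elements.
The two outer objects of a span have an empty cospan space.
The cospan space of $BG$, for a group $G$, is $G$.

\subsection{Ordinary categories}
Let $\cE$ be ordinary, so that the fibers $Z$ are sets.
If $S$ is empty, the $S$-epimorphisms are the isomorphisms.
If $S$ has one component, they are all maps.
If $S$ has several components, they are the epimorphisms.
This gives Table~\ref{table}, in which ``connected'' includes nonempty.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{4.7cm}p{2.6cm}p{4.1cm}}
shape $K$ & example & condition on $M$\\
\hline
nonempty, all cospan spaces connected & reflexive coequalizers & none\\
all cospan spaces nonempty, some disconnected & coequalizers, group quotients & $e_M$ componentwise epic\\
connected, some cospan space empty & pushouts & $e_M$ invertible\\
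several components & binary coproducts & $e_M$ invertible, and $\cP_0\to M_0$ epic in $\Alg_{\cP}(\cE)$\\
empty & initial object & $\cP_0\to M_0$ invertible
\end{tabular}
\caption{$K$-extensions over an ordinary ground category}\label{table}
\end{table}

\begin{corollary}
As $\phi$ ranges over maps of operads in sets, exactly seven classes occur as the class of shapes whose colimits $\phi^*$ preserves.
\end{corollary}
\begin{proof}
The class is a union of rows of Table~\ref{table}.
If $e_M$ is not invertible, the class depends only on whether $e_M$ is epic and whether $M_0$ is initial.
The four combinations are realized by the forgetful functors from monoids to sets, from semigroups to sets, from commutative monoids to semigroups, and from commutative monoids to monoids.
In the first two, $\sk_1M=M_{\le1}$.
In the last two, $e_M$ is surjective, and it is not invertible because the pushout of $\NN\leftarrow0\to\NN$ is not preserved.

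If $e_M$ is invertible, then $\cP_0\to M_0$ is not epic, or epic but not invertible, or invertible.
These cases are realized by the functor from pointed sets to sets, the functor from pointed sets to bipointed sets that repeats the base point, and an identity functor.
\end{proof}

\begin{example}[Non-symmetric operads]
The forgetful functor from operads to non-symmetric operads is restriction along a map of colored operads in sets, and it preserves the initial object.
Its extension morphism is not surjective~\cite[\S4]{DCH}.
Let $\cE$ be an ordinary cosmos that is not a poset.
Some set $\Map(\one,[X,Y])$ has at least two elements, so a non-surjective function does not become epic in $\cE$.
By Theorem~\ref{thm:necessary}(c), the forgetful functor over $\cE$ preserves neither coequalizers nor quotients by actions of any given nontrivial group.
No assumption on coproducts is needed.
\end{example}

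\begin{example}[A bimodule]
Let $\cP$ be a monochrome operad in sets with $\cP(0)$ and $\cP(1)$ singletons.
The functor $\cA\mapsto\cA\times\cA$ comes from the bimodule with $M(n)=\coprod_{[n]=I\sqcup J}\cP(I)\times\cP(J)$.
Its extension morphism is the coproduct of the maps $\cP(n)\to\cP(I)\times\cP(J)$ that insert the constant in the complementary inputs.
So the functor preserves coequalizers exactly when $\cP(2)$ is nonempty, and it is a left adjoint exactly when $\cP$ is the commutative operad.
\end{example}

\subsection{Stable categories}
Let $\cE$ be stable. A map with cofiber $C$ is an $S$-epimorphism exactly when $S\cdot C\to C$ is invertible.
In spectra, (E1) therefore says that the cospan spaces of $K$ have the $C$-homology of a point, for each component $C$ of the cofiber of $e_M$.
Over a field, a tensor product of nonzero complexes is nonzero, and we get a dichotomy.

\begin{corollary}
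Let $\cE$ be the derived category of a field $\kk$, and suppose that $M\cp_{\cQ}-$ preserves the initial object.
Then either it has a right adjoint, or it preserves $K$-indexed colimits precisely when all cospan spaces of $K$ have the $\kk$-homology of a point.
In particular, it has a right adjoint as soon as it preserves coequalizers, or homotopy orbits for one nontrivial discrete group.\qed
\end{corollary}

\begin{example}[Strict and derived coextension]
Let $R\to R'$ be a map of commutative algebras over a field $\kk$ of characteristic zero.
Consider restriction from nonunital commutative $R'$-algebras to nonunital commutative $R$-algebras.
In arity $n\ge1$ the extension morphism is the multiplication $R'\otimes_R\dots\otimes_RR'\to R'$ on $n$ factors.
So in vector spaces there is a right adjoint exactly when $R'\otimes_RR'\to R'$ is invertible.
In the derived category there is one exactly when $R'\otimes^{\mathbb{L}}_RR'\to R'$ is invertible.
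The map $\kk[x]\to\kk$ satisfies the first condition and not the second.
\end{example}

\subsection{Spaces}
The epimorphisms in $\cS$ are the acyclic maps~\cite{Raptis}.
So a restriction functor between algebras in spaces that preserves the initial object preserves coequalizers exactly when the components of its extension morphism are acyclic.

\begin{example}[Little disks]
Let $1\le m<n\le\infty$.
We claim that the forgetful functor from $E_n$-spaces to $E_m$-spaces preserves $K$-indexed colimits if and only if every cospan space of $K$ has the integral homology of a point.

Both operads are contractible in arities zero and one, so (E0) holds and the extension morphism is $E_m\to E_n$ itself.
In arity two this is $S^{m-1}\to S^{n-1}$, whose cofiber on integral chains has $\ZZ[m]$ as a summand.
If this map is an $S$-epimorphism, it follows that $S$ is acyclic.
Conversely, let $S$ be acyclic.
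For $d\ge1$ the join of $S$ and $S^{d-1}$ is contractible, which says that $S^{d-1}\to *$ is an $S$-epimorphism.
Each $E_m(r)\to E_n(r)$ is surjective on components, so it is obtained by attaching cells of positive dimension.
It is an $S$-epimorphism by Lemma~\ref{lem:closure} below.
\end{example}

\subsection{Posets}
Posets must be excluded from Theorem~\ref{thm:necessary}(c).

\begin{example}
Let $\cE$ be the poset $[0,\infty]$ under multiplication, with $0\cdot\infty=0$.
A semigroup in $\cE$ is an element with $x^2\le x$, so the semigroups form the subposet $[0,1]\cup\{\infty\}$.
The forgetful functor has a right adjoint, which fixes $\infty$ and sends a finite $x$ to $\min(x,1)$.
The map from the trivial operad to the semigroup operad is nevertheless not a categorical extension.
The right adjoint does not even lie over the one predicted by Theorem~\ref{thm:adjoint}, which is the identity.
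\end{example}

\section{Sufficiency of the criterion}\label{sec:sufficient}
Fix $K$, and write ``negligible'' for ``$K$-negligible''.
A map of collections or of left modules is called negligible if all its components are.

\subsection{Negligible maps}
\begin{lemma}\label{lem:closure}
Let $\theta$ be a natural transformation between cocontinuous functors of cocomplete categories.
The class of maps whose naturality square for $\theta$ is a pushout contains the invertible maps.
It is closed under composition and under colimits in the arrow category.
\end{lemma}
\begin{proof}
Pushout squares are closed under pasting and under colimits.
\end{proof}

This applies to the $S$-epimorphisms, and hence to the negligible maps.
Cocontinuous functors preserve negligible maps.
Writing $u\otimes v=(u\otimes\id)(\id\otimes v)$, we see that negligible maps in a coefficient category are also closed under tensor products.

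\begin{lemma}\label{lem:composite}
Let $v$ be a map of $(\sB,\sA)$-collections.
If $v$ is negligible in arities at most $m$, then so is $\cP\cp v$.
If $v$ is invertible in arity zero, then so is $\cP\cp v$.
\end{lemma}
\begin{proof}
Use~\eqref{eq:schur} and the formula for Day convolution.
A component of $\cP\cp v$ of arity $m'$ is a colimit of tensor products of a component of $\cP$ with components of $v$ whose arities sum to $m'$.
\end{proof}

The next lemma explains why pairs of objects of $K$ suffice in every arity.
For diagrams $D_1,\dots,D_n:K\to\cC$ in a coefficient category, consider the canonical map
\[
\delta(D_1,\dots,D_n):\colim_K(D_1\otimes\dots\otimes D_n)\longrightarrow\colim_KD_1\otimes\dots\otimes\colim_KD_n.
\]
For maps $u$ and $v$ in $\cC$, write $u\boxtimes v$ for the commutative square with sides $u\otimes\id$ and $\id\otimes v$.

\begin{lemma}\label{lem:diagonal}
If $u$ is negligible and $n\ge2$, then $u\boxtimes\delta(D_1,\dots,D_n)$ is a pushout.
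\end{lemma}
\begin{proof}
Let $\mathcal{W}$ be the class of maps $v$ for which $u\boxtimes v$ is a pushout.
It is closed under tensoring with objects.
By Lemma~\ref{lem:closure}, applied to $\theta=u\otimes-$, it is closed under composition and colimits.

The map $\delta(D_1,D_2)$ is cocontinuous in each of $D_1$ and $D_2$.
Every diagram is a colimit of diagrams $\Map(k,-)\cdot Y$ with $k\in K$ and $Y\in\cC$.
For $D_1=\Map(k,-)\cdot Y$ and $D_2=\Map(l,-)\cdot Y'$, the map is $\Co(k,l)\cdot\one\to\one$ tensored with $Y\otimes Y'$.
This lies in $\mathcal{W}$ by hypothesis, which settles $n=2$.
For $n>2$, the map $\delta(D_1,\dots,D_n)$ is $\delta(D_1,D_2\otimes\dots\otimes D_n)$ followed by $\id\otimes\,\delta(D_2,\dots,D_n)$, and we conclude by induction.
\end{proof}

\subsection{Preservation of colimits}
\begin{notation}\label{not:gamma}
For a left $\cP$-module $N$ and a diagram $X:K\to\cC^{\sB}$, let
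\[
\gamma(N,X):\colim_{k\in K}\,(N\cp X_k)\longrightarrow N\cp\colim_{k\in K}X_k
\]
be the comparison map in $\Alg_{\cP}(\cC)$.
By Remark~\ref{rem:base change}, its source and target are cocontinuous in $N$, and a morphism $g$ of coefficient categories carries it to $\gamma(N,gX)$.
\end{notation}

\begin{proposition}\label{prop:sufficient}
If the left $\cP$-module $M$ is a $K$-extension, then $\gamma(M,X)$ is invertible for every coefficient category $\cC$ and every $X:K\to\cC^{\sB}$.
\end{proposition}
\begin{proof}
Fix $X$, and call a map of left modules \emph{good} if its naturality square for $\gamma(-,X)$ is a pushout.
Good maps are closed under colimits by Lemma~\ref{lem:closure}.
If $N\to N'$ is good and $\gamma(N,X)$ is invertible, then so is $\gamma(N',X)$.

Let $v$ be a map of collections that is invertible in arity zero and negligible in arities at least two.
We claim that $F(v)$ is good.
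Its naturality square is the image under $F$ of the analogous square for $v$ in $\cC^{\sA}$.
By~\eqref{eq:schur}, that square is, in color $a$, the colimit over $\ub\in\mathsf{S}_{\sB}$ of the squares
\[
v(\ub;a)\boxtimes\delta(X_{b_1},\dots,X_{b_n}).
\]
Each of these is a pushout.
For $n=0$ the first map is invertible, for $n=1$ the second is, and for $n\ge2$ Lemma~\ref{lem:diagonal} applies.
This proves the claim.

Now consider the maps
\[
\sk_0M\simeq\sk_0\sk_1M\xrightarrow{\ \epsilon_0\ }\sk_1M\xrightarrow{\ e_M\ }M.
\]
By~\eqref{eq:skeleton} and Lemma~\ref{lem:skeleta}(2), the first is a realization of maps $F(Z_{\le0}\to Z_{\le1})$, so it is good.
By~\eqref{eq:bar}, the second is the realization of the maps $F(\cP^{\cp r}\cp e_M)$.
By (E1) and Lemma~\ref{lem:composite}, each $\cP^{\cp r}\cp e_M$ is negligible and is invertible in arity zero.
So $e_M$ is good too.

It remains to show that $\gamma(\sk_0M,X)$ is invertible.
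By~\eqref{eq:skeleton}, the module $\sk_0M$ is concentrated in arity zero.
So $\sk_0M\cp-$ is the constant functor at the image of $M_0$ in $\Alg_{\cP}(\cC)$.
Its comparison map is the image of $\lVert K\rVert\cdot M_0\to M_0$, which is invertible by (E0).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Combine Proposition~\ref{prop:sufficient} with Lemma~\ref{lem:free}(1).
\end{proof}

\subsection{The right adjoint}
\begin{proposition}\label{prop:adjoint}
Let $M$ be a categorical extension and let $\cC$ be a coefficient category that is a cosmos.
Then $M\cp_{\cQ}-$ has a right adjoint on algebras in $\cC$, and it lies over a right adjoint of $\un M\cp_{\un{\cQ}}-$.
\end{proposition}
\begin{proof}
For a unary $(\sB,\sA)$-collection $Z$, the functor $Z\cp-$ has the right adjoint $\langle Z,Y\rangle_b=\prod_a[Z(b;a),Y_a]$.
Let $\cA$ be a $\un{\cP}$-algebra.
The bar resolution of $\un M\cp X$ gives, naturally in $X\in\cC^{\sB}$,
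\[
\Map_{\un{\cP}}(\un M\cp X,\cA)\simeq\Map\Bigl(X,\ \lim_{r\in\Delta}\,\bigl\langle\un{\cP}^{\cp r}\cp\un M,\,U\cA\bigr\rangle\Bigr).
\]
So $\un M\cp-:\cC^{\sB}\to\Alg_{\un{\cP}}(\cC)$ has a right adjoint.
By Lemma~\ref{lem:free}(2), so does $\un M\cp_{\un{\cQ}}-$.

Since~\eqref{eq:DCH} is invertible, we have equivalences of functors on $\Alg_{\un{\cQ}}(\cC)$
\begin{equation}\label{eq:square}
M\cp_{\cQ}(\cQ\cp_{\un{\cQ}}-)\simeq M\cp_{\un{\cQ}}-\simeq\cP\cp_{\un{\cP}}(\un M\cp_{\un{\cQ}}-).
\end{equation}
The last functor is a composite of left adjoints.
Precomposing with the free $\un{\cQ}$-algebra functor shows that $M\cp-$ is a left adjoint.
By Lemma~\ref{lem:free}(2), so is $M\cp_{\cQ}-$.
The right adjoints of $\cQ\cp_{\un{\cQ}}-$ and $\cP\cp_{\un{\cP}}-$ are the forgetful functors, so passing to right adjoints in~\eqref{eq:square} gives the last claim.
\end{proof}

\section{Necessity of the criterion}\label{sec:necessary}
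We evaluate the comparison map on diagrams built from $n$ variables whose squares vanish.
Its part of top degree will detect (E1) in arity $n$.
The hypotheses of Theorem~\ref{thm:necessary} enter only in Lemma~\ref{lem:test}.

\subsection{Multilinear test diagrams}
Let $\cE^{\NN^n}$ be the coefficient category of $\NN^n$-graded objects.
Let $t_i$ be the object $\one$ placed in the degree given by the $i$th basis vector.
We identify a subset $I\subseteq[n]$ with its indicator vector, and write $\cE_n$ for the category of objects graded by these subsets.
As in the proof of Lemma~\ref{lem:skeleta}, restriction $\cE^{\NN^n}\to\cE_n$ is a morphism of coefficient categories.
The tensor product of $\cE_n$ is
\[
(Y\otimes Y')_I=\coprod_{I=I_1\sqcup I_2}Y_{I_1}\otimes Y'_{I_2}.
\]

\begin{construction}
Fix a list $\ub$ of length $n\ge0$ in $\sB$.
For spaces $S_1,\dots,S_n$, define a $\sB$-indexed object of $\cE^{\NN^n}$ by
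\[
X(S_1,\dots,S_n)_b=\coprod_{i\,:\,b_i=b}S_i\cdot t_i.
\]
The \emph{test diagram} of $\ub$ and of objects $k_1,\dots,k_n\in K$ is
\[
X_j=X\bigl(\Map(k_1,j),\dots,\Map(k_n,j)\bigr),\qquad j\in K.
\]
Its colimit is $X_\infty=X(*,\dots,*)$.
We use the same notation for the images of these objects in $\cE_n$.
\end{construction}

\begin{lemma}\label{lem:evaluate}
Let $Z$ be a $(\sB,\sA)$-collection, let $I\subseteq[n]$, and let $\ub_I$ be the corresponding sublist of $\ub$.
Naturally in $Z$ and in the $S_i$, the part of $Z\cp X(S_1,\dots,S_n)$ of color $a$ and degree $I$ is
\[
\Bigl(\prod_{i\in I}S_i\Bigr)\cdot Z(\ub_I;a).
\]
\end{lemma}
\begin{proof}
Write $X=X(S_1,\dots,S_n)$.
The degree $I$ part of $X_{c_1}\otimes\dots\otimes X_{c_m}$ is a coproduct of copies of $(\prod_{i\in I}S_i)\cdot\one$.
These copies are indexed by the bijections $\sigma:[m]\to I$ with $b_{\sigma(p)}=c_p$ for all $p$, that is, by the morphisms from $\ub_I$ to $\underline{c}$ in $\mathsf{S}_{\sB}$.
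As a functor of $\underline{c}$, it is thus left Kan extended along the map $*\to\mathsf{S}_{\sB}$ that picks out $\ub_I$.
The colimit~\eqref{eq:schur} therefore reduces to the stated object.
\end{proof}

We will twice use the following fact, which is seen on homotopy groups.
If $g$ and $g'$ are maps between nonempty spaces and $g\times g'$ is an equivalence, then so is $g$.

\begin{lemma}\label{lem:summand}
Suppose that $\cE$ is not equivalent to a poset.
If $u$ and $v$ are maps of spaces and $(u\amalg v)\cdot\one$ is invertible in $\cE$, then so is $u\cdot\one$.
\end{lemma}
\begin{proof}
Write $u:S\to S'$.
We must show that $\Map(u,Z)$ is an equivalence for every space $Z$ of the form $\Map(\one,Y)$.
We know that $\Map(u,Z)\times\Map(v,Z)$ is one, which settles the case of nonempty $Z$.

For empty $Z$ the claim can fail only if $S$ is empty and $S'$ is not.
Suppose this happens.
By the first case, $\Map(S',Z)$ is contractible for every nonempty $Z=\Map(\one,Y)$, and hence so is its retract $Z$.
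Taking $Y$ to be an internal hom, we find that every mapping space of $\cE$ is empty or contractible.
This was excluded.
\end{proof}

\begin{lemma}\label{lem:test}
In each case of Theorem~\ref{thm:necessary}, and for every test diagram $X$, the map $\gamma(M,X)$ is invertible in $\Alg_{\cP}(\cE_n)$.
\end{lemma}
\begin{proof}
Form $\gamma(M,X)$ over $\cE^{\NN^n}$, fix a color, and write $\gamma_m$ for its part of degree $m\in\NN^n$.
By Notation~\ref{not:gamma}, we must show that $\gamma_I$ is invertible for every $I\subseteq[n]$.

In case (a), let $w:\NN^n\to\NN$ be the homomorphism $w(m)=\sum_im_i(2^n+2^{i-1})$.
Summing over the fibers of $w$ is a morphism $\cE^{\NN^n}\to\cE^{\NN}$.
By hypothesis, $\coprod_{w(m)=d}\gamma_m$ is therefore invertible for each $d$.
It suffices to show that each $I$ is alone in its fiber.

First suppose that $w(m)=w([n])=(n+1)2^n-1$, and put $s=\sum m_i$.
Then $s\le n$, and $\sum m_i2^{i-1}\equiv-1\pmod{2^n}$, so this sum has at least $n$ binary digits equal to $1$.
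A sum of $s$ powers of two has at most $s$ such digits, with equality only if the powers are distinct.
Hence $m=(1,\dots,1)$.
For general $I$, add the indicator vector of $[n]\smallsetminus I$ to both $m$ and $I$ to reduce to this case.

In cases (b) and (c), use the morphism $\cE^{\NN^n}\to\cE$ that sums over all degrees.
It shows that $\gamma_I\amalg\coprod_{m\ne I}\gamma_m$ is invertible, which settles (b).
In case (c), the operad, the module and the test diagram are all defined over $\cS$.
So $\gamma_m\simeq\gamma'_m\cdot\one$, where $\gamma'$ is the comparison map formed over $\cS^{\NN^n}$, and Lemma~\ref{lem:summand} applies.
\end{proof}

\subsection{Excision in the top degree}
The colimit in the source of $\gamma$ is formed in $\cP$-algebras, whereas (E1) concerns colimits in $\cE$.
The next lemma passes between the two.

Let $J$ be the category obtained from $K^{\triangleright}\times\Delta^1$ by removing its terminal object.
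It is the union of $K^{\triangleright}\times\{0\}$ and $K\times\Delta^1$ along $K\times\{0\}$.
So a $J$-diagram consists of a cocone $Y_j\to Y_\infty$ on $K$ and a map of $K$-diagrams $Y_j\to Y'_j$.
Its colimit $Y'_\infty$ is the pushout
\begin{equation}\label{eq:J}
\begin{tikzcd}
\colim_KY_j\rar\dar&Y_\infty\dar\\
\colim_KY'_j\rar&Y'_\infty.
\end{tikzcd}
\end{equation}
Call a $J$-diagram in $(\cE_n)^{\sA}$ \emph{tame} if, for all $j\in K$,
\begin{itemize}
\item $Y_j\to Y'_j$ is invertible in every degree $I\ne[n]$, and
\item $Y_j\to Y_\infty$ is invertible in degree $\varnothing$.
\end{itemize}

\begin{lemma}\label{lem:excision}
Let $n\ge1$.
The functor $U:\Alg_{\cP}(\cE_n)\to(\cE_n)^{\sA}$ preserves the colimit of every $J$-diagram whose underlying diagram is tame.
\end{lemma}
\begin{proof}
Write $T=\cP\cp-$.
The degree $I$ part of $TY$ depends only on the parts of $Y$ of degrees contained in $I$.
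So $T$ carries tame diagrams to tame diagrams.
We claim that it also preserves their colimits.

Take a tame diagram. By~\eqref{eq:J}, the map $Y_\infty\to Y'_\infty$ is invertible in all degrees $I\ne[n]$.
This has two consequences.
First, any functor that depends only on these degrees preserves the colimit, because the square~\eqref{eq:J} formed from the image of the colimit cocone has invertible vertical maps.
This covers $(TY)_I$ for $I\ne[n]$.
Second, since $\varnothing\ne[n]$, every map to $Y'_\infty$ in the colimit cocone is invertible in degree $\varnothing$.
So the whole cocone is constant in that degree.

By~\eqref{eq:schur}, the top degree part of $TY$ is assembled from terms
\[
\cP(a_1,\dots,a_m;a)\otimes Y_{a_1,I_1}\otimes\dots\otimes Y_{a_m,I_m},\qquad[n]=I_1\sqcup\dots\sqcup I_m.
\]
The condition that some $I_p$ equal $[n]$ is invariant under permutations.
It gives a natural splitting
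\[
(TY)_{[n]}\simeq V(Y)\amalg V'(Y_{\varnothing},Y_{[n]}).
\]
Here $V$ collects the terms with all $I_p\ne[n]$, and it preserves our colimit by the first consequence.
Each term of $V'$ has exactly one factor of degree $[n]$, and its other factors have degree $\varnothing$.
So $V'$ is cocontinuous in its second variable.
It preserves our colimit because its first variable is constant along the cocone.
This proves the claim.

Now let $D$ be a $J$-diagram of algebras with $UD$ tame.
The map $\colim_JUD\to U\colim_JD$ commutes with geometric realizations in $D$.
By~\eqref{eq:bar}, it is the realization of the maps $\colim_JT(T^rUD)\to T\colim_JT^rUD$.
These are invertible because each $T^rUD$ is tame.
\end{proof}

\subsection{Induction on arity}
\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
For $n=0$ we have $\cE_0=\cE$, and the test diagram is constant at $\varnothing$.
In this case Lemma~\ref{lem:test} is condition (E0).

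We prove (E1) by induction on the arity.
In arities zero and one, $e_M$ is invertible.
Let $n\ge2$, and suppose that $e_M$ is negligible in arities less than $n$.
Put $N=\sk_{n-1}M$, and factor $e_M$ as
\[
\sk_1M\simeq\sk_{n-1}\sk_1M\xrightarrow{\ e'\ }N\xrightarrow{\ \ell\ }M,
\]
where $e'=\sk_{n-1}(e_M)$ and $\ell=\epsilon_{n-1}$.
By~\eqref{eq:skeleton}, the map of collections underlying $e'$ is the realization of the maps
\[
\cP\cp(\cP^{\cp r}\cp e_M)_{\le n-1}.
\]
So $e'$ is negligible in all arities, by Lemmas~\ref{lem:composite} and~\ref{lem:closure}.
By Remark~\ref{rem:recognize}, it is the extension morphism of $N$.
Since $N_0\simeq M_0$, the module $N$ is a $K$-extension.
It remains to show that $\ell(\ub;a)$ is negligible for every list $\ub$ of length $n$ and every color $a$.

Let $X$ be the test diagram of $\ub$ and of objects $k_1,\dots,k_n$, regarded over $\cE_n$.
Consider the map of cocones
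\[
N\cp X_j\longrightarrow M\cp X_j,\qquad j\in K^{\triangleright},
\]
in $\Alg_{\cP}(\cE_n)$.
The source is a colimit cocone by Proposition~\ref{prop:sufficient}, and the target is one by Lemma~\ref{lem:test}.
So the corresponding square~\eqref{eq:J} of algebras has invertible horizontal maps.
Hence $M\cp X_\infty$ is the colimit of the $J$-diagram formed by the other terms.

By Lemma~\ref{lem:evaluate}, this diagram is tame.
Indeed, $\ell$ is invertible in arities less than $n$, and the degree $\varnothing$ part of $N\cp X_j$ is constant at $N_0$.
By Lemma~\ref{lem:excision}, the square~\eqref{eq:J} formed from the underlying objects is also a pushout.
Lemma~\ref{lem:evaluate} identifies its part of color $a$ and degree $[n]$ with
\[
\begin{tikzcd}
S\cdot N(\ub;a)\rar\dar&N(\ub;a)\dar{\ell(\ub;a)}\\
S\cdot M(\ub;a)\rar&M(\ub;a),
\end{tikzcd}
\qquad S=\colim_{j\in K}\prod_{i=1}^n\Map(k_i,j).
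\]
Thus $\ell(\ub;a)$ is an $S$-epimorphism.

Given $k,l\in K$, take $(k_1,\dots,k_n)=(k,l,\dots,l)$.
The diagonal and a projection exhibit $\Co(k,l)$ as a retract of $S$.
A retract of a pushout square is a pushout, so $\ell(\ub;a)$ is a $\Co(k,l)$-epimorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
Proposition~\ref{prop:adjoint} shows that (1) implies (2) and describes the right adjoint.
Condition (2) implies (3) and its variant for $\cE$.
Assume (3), or its variant under one of the extra hypotheses.
Theorem~\ref{thm:necessary} for empty $K$ shows that $M_0$ is initial.
For the discrete category $K=\{1,2\}$ the space $\Co(1,2)$ is empty, so the same theorem shows that $e_M$ is invertible.
Lemma~\ref{lem:compare} gives (1).
\end{proof}

\subsection{The hypothesis on coproducts}
If coproducts are not conservative, then some non-invertible map is absorbed by the terminal object, and it stays absorbed after tensoring.
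For related descriptions of conservativity in ordinary categories, see~\cite[Proposition 3.2]{Boerger}.

\begin{lemma}\label{lem:absorb}
If $u\amalg v$ is invertible in $\cE$, then $\id_\top\amalg\,(u\otimes Y)$ is invertible for every object $Y$.
\end{lemma}
\begin{proof}
Map into an object $W$.
If $\Map(\top,W)$ is empty, we get a map between empty spaces.
Otherwise every object admits a map to $W$, and hence every object admits a map to $[Y,W]$.
Then $\Map(u,[Y,W])\times\Map(v,[Y,W])$ is an equivalence whose factors are maps of nonempty spaces.
So $\Map(u,[Y,W])\simeq\Map(u\otimes Y,W)$ is an equivalence, and so is its product with $\Map(\top,W)$.
\end{proof}

We use the following description of free algebras~\cite[Appendix B]{BCN}.
Suppose that a monoidal category has coproducts and sequential colimits, and that its product $\cp$ preserves sequential colimits in each variable and finite coproducts in the first.
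Write $\mathbb{I}$ for the unit.
Then the free associative algebra on an object $Z$ exists.
Its underlying object is, naturally in $Z$, a sequential colimit of the objects
\begin{equation}\label{eq:free}
Z^{(0)}=\mathbb{I},\qquad Z^{(r+1)}=\mathbb{I}\amalg(Z\cp Z^{(r)}).
\end{equation}
This applies to monochrome collections in $\cE$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:adjoint} shows that (1) implies (2).
The extension morphism of a map of reduced operads is the map itself, so (2) implies (3).

Suppose that (1) fails.
Choose a non-invertible map $u:C\to C'$ and a map $v$ with $u\amalg v$ invertible.
Let $Z$ be the monochrome collection with
\[
Z(3)=\Sigma_3\cdot\top,\qquad Z(4)=\Sigma_4\cdot C,
\]
where the actions are the induced ones and all other components are initial.
Define $Z'$ in the same way from $C'$.
Let $\phi:\cP\to\cQ$ be the map from the free operad on $Z$ to the free operad on $Z'$ induced by $u$.

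For every $Y\in\cE$ we have
\[
Z\cp Y\simeq\bigl(\top\amalg(C\otimes Y)\bigr)\otimes Y^{\otimes3},
\]
so $Z\cp Y\to Z'\cp Y$ is invertible by Lemma~\ref{lem:absorb}.
By~\eqref{eq:free},
\[
Z^{(r+1)}\cp Y\simeq Y\amalg\bigl(Z\cp(Z^{(r)}\cp Y)\bigr).
\]
Induction on $r$ and passage to the colimit show that $\cP\cp Y\to\cQ\cp Y$ is invertible.
Thus $\phi$ induces an equivalence of monads on $\cE$, and $\phi^*$ is an equivalence.

On the other hand, induction in~\eqref{eq:free} shows that $Z^{(r)}$ is $\one$ in arity one and is initial in arities zero and two.
Three nonzero arities cannot sum to four unless one of them is two, so $Z^{(r)}(4)\simeq Z(4)$ for $r\ge1$.
The same holds for $Z'$.
Hence $\cP$ and $\cQ$ are reduced, and $\phi$ is $\Sigma_4\cdot u$ in arity four.
This map has $u$ as a retract, so it is not invertible, and (3) fails.
\end{proof}

\end{document}
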